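\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{{\bf I}}
\newcommand{\Forb}{\mathrm{Forb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{One forbidden finite poset collapses the hierarchy from well-quasi-orders to better-quasi-orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Between well-quasi-ordered (wqo) and better-quasi-ordered (bqo) posets lies the hierarchy of $\alpha$-bqo posets, which stops at no countable ordinal $\alpha$. We prove that it stops at a finite level as soon as a single finite poset is forbidden: if $P$ omits a finite poset of dimension at most $n$ and is $\omega^n$-bqo, then $P$ is bqo. The bound is best possible. We deduce that the wqo posets omitting a given finite poset $F$ are all bqo if and only if $F$ embeds into Rado's poset. We also deduce that, in every proper class defined by forbidden finite subposets, finitely many countable obstructions characterize the bqo members. These results come from a criterion valid for all posets, in which $n$-dimensional grids take the place of the increasing sequences of Pouzet and Sauer.
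\end{abstract}

\section{Introduction and statement of the results}

\subsection{A guide to the paper}

Notation and the results we quote are gathered in Section~\ref{sec:index}. A reader who knows about barriers can go straight on and turn to that section when needed.

Section~\ref{sec:grids} deals with maps defined on the $n$-element sets of integers. Section~\ref{sec:fronts} passes to arbitrary barriers and ends with the proof of the general criterion, Theorem~\ref{thm:grids}. Its consequences for forbidden finite posets are drawn in Section~\ref{sec:forb}. Section~\ref{sec:rado} contains the examples showing that our bound cannot be improved.

\subsection{Background}

By a theorem of Higman \cite{higman}, a poset $P$ is wqo exactly when the poset $\I(P)$ of its initial segments is well-founded. Rado \cite{rado} found a wqo poset $R$ for which $\I(R)$ is not wqo. The bqo posets of Nash-Williams \cite{nw} are, informally, those for which all transfinite iterates of $\I$ stay well-founded. The formal definition, by means of barriers, splits into a hierarchy of conditions called $\alpha$-bqo, for countable ordinals $\alpha$. The first one, $\omega$-bqo, is wqo, and $\omega^n$-bqo says that the $n$-th iterate $\I^n(P)$ is well-founded. No countable level suffices in general \cite{pouzet72,marcone94}. Moreover, while wqo is a coanalytic property, Marcone \cite{marcone95} showed that bqo is $\Pi^1_2$-complete.

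Pouzet and Sauer \cite{ps} looked for hypotheses under which this gap closes, and obtained two theorems. First, a wqo poset $P$ is bqo provided that the set $S_\omega(P)$ of its strictly increasing sequences is bqo under domination. Second, and as a consequence, every wqo interval order is bqo. Interval orders are the posets omitting $\underline2\oplus\underline2$, so here one forbidden finite poset makes the whole hierarchy disappear. Carroy and Pequignot studied the first theorem through the space of ideals \cite{cp14}, and later found further forbidden patterns with the same effect as $\underline2\oplus\underline2$ \cite{cp20}. Iterated ideals are the main tool in recent work of Pakhomov and Sold\`a \cite{pakhomov}.

This leaves two questions. Which finite posets have the effect of $\underline2\oplus\underline2$? And how much of the hierarchy survives when some other finite poset is forbidden? We answer both.

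\subsection{The results}

Our main result says that only finitely many levels ever survive.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and let $P$ be a poset which omits some finite poset of dimension at most $n$. The following properties are equivalent:
\begin{enumerate}[(i)]
\item $P$ is bqo.
\item $P$ is $\omega^n$-bqo.
\item $\I^n(P)$ is well-founded.
\end{enumerate}
\end{theorem}

\begin{corollary}
A poset which is $\omega^n$-bqo for every integer $n$, but is not bqo, contains a copy of every finite poset.
\end{corollary}

The dimension is the right parameter.

\begin{theorem}\label{thm:sharp}
For every $n\geq1$ there is a poset which is $\omega^n$-bqo, is not bqo, and omits a finite poset of dimension $n+1$.
\end{theorem}

For a set $\mathcal F$ of non-empty finite posets, let $\Forb(\mathcal F)$ be the class of posets omitting every member of $\mathcal F$. From Theorem~\ref{thm:main} we obtain the complete answer to the first question.

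\begin{theorem}\label{thm:rado}
Every wqo member of $\Forb(\mathcal F)$ is bqo if and only if some member of $\mathcal F$ embeds into Rado's poset.
\end{theorem}

For example, take a finite interval order and replace each element by a finite chain. The resulting poset embeds into $R$ (Lemma~\ref{lem:examples}), so every wqo omitting it is bqo. The two-element antichain, with both elements doubled, gives the interval order theorem of \cite{ps}. Wqo posets of bounded width, of finite dimension, or with no subposet $N$ are covered as well, since each of them omits a finite interval order.

The class of all posets turns out to be the only one of the form $\Forb(\mathcal F)$ in which bqo is more complicated than wqo.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal C:=\Forb(\mathcal F)$. The following properties are equivalent:
\begin{enumerate}[(i)]
\item $\mathcal C$ is not the class of all posets.
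\item For some integer $n$, every $\omega^n$-bqo member of $\mathcal C$ is bqo.
\item There are finitely many countable posets, none of them bqo, such that every member of $\mathcal C$ which is not bqo contains one of them.
\item The set of quasi-orders on $\N$ which are bqo and belong to $\mathcal C$ is coanalytic.
\end{enumerate}
\end{theorem}

Behind these statements is a criterion with no hypothesis on the finite subposets. In Definition~\ref{def:grid} we introduce the set $\Gamma_n(P)$ of \emph{$n$-grids} of $P$, quasi-ordered by domination. An $n$-grid is a family of elements of $P$ which increases strictly in $n$ independent directions.

\begin{theorem}\label{thm:grids}
Let $n\geq 1$. A poset $P$ is bqo if and only if $P$ is $\omega^n$-bqo and $\Gamma_n(P)$ is bqo.
\end{theorem}

The $1$-grids are the strictly increasing sequences, so the case $n=1$ is the first theorem of Pouzet and Sauer. Iterating their theorem does not give ours. For instance, if $P$ is the chain $\omega^\omega$, then all finite iterates of $S_\omega$ on $P$ are non-empty, whereas $\Gamma_2(P)$ is empty. Theorem~\ref{thm:main} follows from the case where $\Gamma_n(P)$ is empty.

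We should say what is not obtained. Orders which contain every finite poset lie outside the scope of Theorem~\ref{thm:main}. The minor order on finite graphs is one of them, and we do not decide whether it is bqo; see \cite{georgakopoulos} for that problem.

\section{Maps on $n$-element sets}\label{sec:grids}

\subsection{Patterns}

We view a $k$-element set $u$ of rationals as an increasing sequence $u_0<\dots<u_{k-1}$. For two such sets, we write
\[
u\ll v\quad\text{if}\quad u_j<v_j\ \text{ for all } j<k .
\]
In particular $\emptyset\ll\emptyset$. The \emph{pattern} of the pair $(u,v)$ records, for all $i,j<k$, whether $u_i$ is smaller than, equal to, or larger than $v_j$.

Let $A\subseteq\N$ be infinite. A map $g:[A]^k\to P$ is \emph{homogeneous} if the truth of $g(u)\leq g(v)$ depends only on the pattern of $(u,v)$. There are finitely many patterns, and a pair with a given pattern is determined by the set $u\cup v$. Hence, by Ramsey's theorem, every map $g:[A]^k\to P$ becomes homogeneous on some infinite subset of $A$.

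Let $g$ be homogeneous. For $u,v\in[\Q]^k$ write $u\sqsubseteq v$ if $g(u')\leq g(v')$ holds for the pairs $(u',v')$ from $[A]^k$ which have the pattern of $(u,v)$. Every finite set of rationals has an order-isomorphic copy in $A$, so $\sqsubseteq$ is a quasi-order on $[\Q]^k$. On $[A]^k$, it is the relation $g(u)\leq g(v)$.

\begin{lemma}\label{lem:monotone}
Let $k\geq1$, let $P$ be $\omega^k$-bqo and let $g:[A]^k\to P$ be homogeneous. Then $u\ll v$ implies $u\sqsubseteq v$.
\end{lemma}

\begin{proof}
Say that $v$ is \emph{just above} $u$ if $u_0<v_0<u_1<v_1<\dots<u_{k-1}<v_{k-1}$. Let $a_0<a_1<\cdots$ enumerate $A$, and for $s\in[\N]^k$ set
\[
e(s):=\{a_{ks_j+j}:j<k\}.
\]
If $s\lhd t$, then $t_j=s_{j+1}$ for $j<k-1$ and $t_{k-1}>s_{k-1}$, so $e(t)$ is just above $e(s)$. The map $g\circ e$ is good. By homogeneity, $u\sqsubseteq v$ whenever $v$ is just above $u$.

Now let $u\ll v$ be arbitrary. The points $u+\frac rN(v-u)$, for $r=0,\dots,N$, are increasing sequences of rationals. If $N$ is large, each is just above the preceding one. Transitivity gives $u\sqsubseteq v$.
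\end{proof}

\subsection{Grids}

Call a pair $(u,v)$ of $n$-element sets \emph{separated} if $u_j\neq v_j$ for all $j<n$, and $\max(u_j,v_j)<\min(u_{j+1},v_{j+1})$ for all $j<n-1$.

\begin{definition}\label{def:grid}
An \emph{$n$-grid} of $P$ is a map $g:[A]^n\to P$, with $A\subseteq\N$ infinite, such that:
\begin{enumerate}[(G1)]
\item if $u\ll v$, then $g(u)\leq g(v)$;
\item if $(u,v)$ is separated and $g(u)\leq g(v)$, then $u\ll v$.
\end{enumerate}
Let $\Gamma_n(P)$ be the set of $n$-grids. For $g,h\in\Gamma_n(P)$ we write $g\leq h$ if there is a non-decreasing map $\varphi:\N\to\N$ such that $g(u)\leq h(v)$ for all $u$ in the domain of $g$ and $v$ in the domain of $h$ satisfying $v_j\geq\varphi(u_j)$ for every $j<n$.
\end{definition}

This relation is reflexive by (G1). To see that it is transitive, note that a witness $\varphi$ for $g\leq h$ may be enlarged to a strictly increasing map with values in the set underlying $h$; then compose it with a witness for the next inequality. For $n=1$ we recover $S_\omega(P)$ with domination. The restriction of a grid to an infinite subset of $A$ is a grid.

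\begin{lemma}\label{lem:universal}
If $P$ has an $n$-grid, then every finite poset of dimension at most $n$ embeds into $P$.
\end{lemma}

\begin{proof}
Let $g:[A]^n\to P$ be a grid, and let the order of the finite poset $F$ be the intersection of the linear orders $L_0,\dots,L_{n-1}$. Choose maps $e_j:F\to A$ such that $e_j$ is strictly increasing for $L_j$ and takes only values smaller than those of $e_{j+1}$. Set $e(x):=\{e_j(x):j<n\}$. For $x\neq y$ the pair $(e(x),e(y))$ is separated. Hence $g(e(x))\leq g(e(y))$ if and only if $e(x)\ll e(y)$, that is, if and only if $x<y$ in $F$.
\end{proof}

The next lemma is the key point. When a map fails to be a grid, one of its coordinates can be ignored in all comparisons, separated or not.

\begin{lemma}\label{lem:drop}
Let $P$ be $\omega^n$-bqo and let $g:[A]^n\to P$ be homogeneous. If $g$ is not a grid, then there is $i<n$ such that
\[
g(u)\leq g(v)\quad\text{whenever}\quad u_j<v_j\ \text{ for all } j\neq i .
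\]
\end{lemma}

\begin{proof}
Condition (G1) holds by Lemma~\ref{lem:monotone}. So there are a separated pair $(x,y)$ with $x\sqsubseteq y$, and an index $i$ with $y_i<x_i$. Choose pairwise disjoint open intervals $U_j\supseteq\{x_j,y_j\}$, and rationals $p_j,q_j\in U_j$ with $p_j<x_j$ and $y_j<q_j$, in such a way that
\begin{equation}\label{eq:pattern}
q_i<p_i\qquad\text{and}\qquad p_j<q_j\ \text{ for all } j\neq i .
\end{equation}
By Lemma~\ref{lem:monotone}, $p\sqsubseteq x\sqsubseteq y\sqsubseteq q$. All separated pairs satisfying \eqref{eq:pattern} have the same pattern, so all of them belong to $\sqsubseteq$.

Let $u,v$ satisfy $u_j<v_j$ for all $j\neq i$. For a small rational $\varepsilon>0$ set
\[
w_i:=\min(u_i,v_i)-\varepsilon,\qquad w_j:=u_j+\varepsilon\ \text{ for } j\neq i .
\]
If $i>0$, then $u_{i-1}<\min(u_i,v_i)$, because $u_{i-1}<v_{i-1}<v_i$. Therefore, for $\varepsilon$ small enough, $w$ is increasing, the pair $(u,w)$ is separated and satisfies \eqref{eq:pattern}, and $w\ll v$. Thus $u\sqsubseteq w\sqsubseteq v$.
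\end{proof}

We also record the easy half of Theorem~\ref{thm:grids}.

\begin{lemma}\label{lem:converse}
If $P$ is bqo, then $\Gamma_n(P)$ is bqo.
\end{lemma}

\begin{proof}
Let $g:[A]^n\to P$ be a grid. For $u\subseteq A$ with $|u|\leq n$ define $\bar g(u)\in\I^{n-|u|}(P)$ as follows. If $|u|=n$, let $\bar g(u):=g(u)$. Otherwise let $\bar g(u)$ be the initial segment generated by the elements $\bar g(u\cdot a)$, $a\in A/u$.

Suppose that $\bar g(\emptyset)\subseteq\bar h(\emptyset)$. We can then choose $w_0<w_1<\cdots$, with $w_j$ depending only on $u_0,\dots,u_j$, so that $\bar g(u_0,\dots,u_j)\leq\bar h(w_0,\dots,w_j)$ for every $j<n$. Let $\varphi(x)$ be the least integer exceeding the finitely many values $w_j$ obtained with $u_j\leq x$. If $v_j\geq\varphi(u_j)$ for all $j$, then $w\ll v$, whence $g(u)\leq h(w)\leq h(v)$. So $g\leq h$.

A bad map into $\Gamma_n(P)$ would therefore yield a bad map into $\I^n(P)$, which is bqo by Fact~\ref{fact:nw}.
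\end{proof}

\section{Barriers and controls}\label{sec:fronts}

\subsection{Controls}

A map on a barrier may depend on an unbounded number of entries of its argument. We show that, as far as comparisons are concerned, boundedly many entries suffice until a grid appears. The selection of entries is in the spirit of the canonization theorem of Pudl\'ak and R\"odl \cite{pudlak}, with inequalities in place of equalities. For the purpose of induction we work with fronts.

\begin{definition}
Let $B$ be a front on $A$, let $f:B\to P$ and let $A'\subseteq A$ be infinite. A \emph{control of size $k$} for $f$ on $A'$ is a pair of maps
\[
g:[A']^k\to P,\qquad c:B_{\restriction A'}\to[A']^k
\]
such that, for all $s\in B_{\restriction A'}$ and $v\in[A']^k$, we have $c(s)\subseteq s$ and
\[
v\ll c(s)\ \Rightarrow\ g(v)\leq f(s),\qquad\qquad c(s)\ll v\ \Rightarrow\ f(s)\leq g(v).
\]
\end{definition}

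Since $c(s)\subseteq s$, a control on $A'$ restricts to a control on every infinite subset of $A'$. A control of size $0$ says that $f$ is constant on $B_{\restriction A'}$.

If $r$ is an initial segment of a member of $B$, we define $f_r$ on the front $B_r$ by $f_r(s):=f(r\cdot s)$.

\begin{proposition}\label{prop:control}
Let $n\geq 1$, let $P$ be $\omega^n$-bqo, let $B$ be a front on $A$ and let $f:B\to P$. There is an infinite $A'\subseteq A$ for which one of the following holds:
\begin{enumerate}[(a)]
\item $f$ has a control of size less than $n$ on $A'$.
\item There is a front $B'$ on $A'$ such that each $r\in B'$ is an initial segment of a member of $B$, and $f_r$ has on $A'/r$ a control $(g_r,c_r)$ of size $n$ in which $g_r$ is an $n$-grid.
\end{enumerate}
\end{proposition}

\begin{proof}
Both properties pass to infinite subsets of $A'$. We argue by induction on the rank of $B$. If $B=\{\emptyset\}$, then $f$ has a control of size $0$.

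Assume that $B\neq\{\emptyset\}$. Let $a_0:=\min A$, and apply the induction hypothesis to $f_{a_0}$ to get an infinite set $A_1\subseteq A/a_0$. Let $a_1:=\min A_1$, and apply it to the restriction of $f_{a_1}$ to $A_1/a_1$ to get $A_2$. Continuing in this way, we obtain a set $C:=\{a_0,a_1,\dots\}$ such that, for every $a\in C$, the map $f_a$ satisfies (a) or (b) on $C/a$. After thinning $C$, we are in one of two cases.

\medskip\noindent{\bf Case 1.} Every $f_a$ satisfies (b), with a front $B'_a$ on $C/a$. Then $f$ satisfies (b) on $C$, with the front $\{a\cdot r: a\in C,\ r\in B'_a\}$.

\medskip\noindent{\bf Case 2.} There is $k<n$ such that every $f_a$ has a control $(g_a,c_a)$ of size $k$ on $C/a$. Define
\[
G:[C]^{k+1}\to P,\qquad G(a\cdot v):=g_a(v).
\]
Restrict $G$ to an infinite set $D\subseteq C$ on which it is homogeneous. If $k+1=n$ and $G$ is not a grid on $D$, let $J$ be the set $\{0,\dots,k\}$ with the index given by Lemma~\ref{lem:drop} removed. Otherwise let $J:=\{0,\dots,k\}$. By Lemmas~\ref{lem:monotone} and~\ref{lem:drop}, for $y,z\in[D]^{k+1}$ we have
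\begin{equation}\label{eq:J}
G(y)\leq G(z)\quad\text{whenever}\quad y_j<z_j\ \text{ for all } j\in J .
\end{equation}

Let $d_0<d_1<\cdots$ enumerate $D$, and set $A':=\{d_1,d_3,d_5,\dots\}$. For $v\in[A']^{|J|}$ choose $\widehat v\in[D]^{k+1}$ whose entries with index in $J$ form $v$. This is possible because at most one entry is missing, and $D$ has an element below $A'$ and an element between any two elements of $A'$. Set $g(v):=G(\widehat v)$. For $s=a\cdot s'\in B_{\restriction A'}$, let $c(s)$ consist of the entries of $a\cdot c_a(s')$ with index in $J$. Clearly $c(s)\subseteq s$.

\medskip\noindent{\bf Claim.} $(g,c)$ is a control for $f$ on $A'$.

\smallskip
Let $s=a\cdot s'\in B_{\restriction A'}$ and $x:=c_a(s')$. Let $x^-$ and $x^+$ be obtained by replacing each entry of $x$ by its predecessor, respectively its successor, in $D$. No two elements of $A'$ are consecutive in $D$, so $x^-$ and $x^+$ are subsets of $D/a$. Since $x^-\ll x\ll x^+$, the control of $f_a$ gives
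\[
G(a\cdot x^-)\leq f(s)\leq G(a\cdot x^+).
\]
Let $v\in[A']^{|J|}$ with $c(s)\ll v$. For $j\in J$, the $j$-th entries of $a\cdot x$ and of $\widehat v$ belong to $A'$, and the former is the smaller. They are not consecutive in $D$, so the $j$-th entry of $a\cdot x^+$ is still smaller than $\widehat v_j$. By \eqref{eq:J},
\[
f(s)\leq G(a\cdot x^+)\leq G(\widehat v)=g(v).
\]
In the same way, $v\ll c(s)$ gives $g(v)\leq G(a\cdot x^-)\leq f(s)$. This proves the claim.

\medskip
If $|J|<n$, then (a) holds. If $|J|=n$, then $G$ is a grid on $D$ and $g$ is its restriction to $[A']^n$. So (b) holds with $B':=\{\emptyset\}$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:grids}]
One direction is Lemma~\ref{lem:converse}. For the other, suppose that $P$ is $\omega^n$-bqo and that $\Gamma_n(P)$ is bqo. Let $f:B\to P$ be a map on a barrier, and let $A'$ be given by Proposition~\ref{prop:control}. For $x\in A'$, let $x^+$ and $x^-$ be the successor and the predecessor of $x$ in $A'$. We apply this notation entrywise to finite sets.

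We use the following observation twice. Suppose that a $k$-element subset $c(s)$ of $s$ is given for each $s$. Let $p(s)\in\N^k$ list the positions which the elements of $c(s)$ occupy in $s$. Then
\begin{equation}\label{eq:positions}
s\lhd t\ \text{ and }\ p(s)\leq p(t)\ \text{ in }\N^k\quad\text{imply}\quad c(s)\ll c(t).
\end{equation}
Indeed, let $x_0<x_1<\cdots$ be a sequence which begins with $s$, and such that $x_1,x_2,\dots$ begins with $t$. Then $c(s)_j=x_{p(s)_j}$, while $c(t)_j=x_{p(t)_j+1}$.

\medskip\noindent{\bf Case (a).} Let $(g,c)$ be a control of size $k$ on $A'$, and let $A''$ consist of every second element of $A'$. Since $\N^k$ is bqo, there are $s\lhd t$ in $B_{\restriction A''}$ with $p(s)\leq p(t)$. By \eqref{eq:positions} and the choice of $A''$, we have $c(s)\ll c(s)^+\ll c(t)$. Hence $f(s)\leq g(c(s)^+)\leq f(t)$.

\medskip\noindent{\bf Case (b).} Each $s\in B_{\restriction A'}$ has a unique initial segment $r(s)$ in $B'$. Indeed, an infinite subset of $A'$ beginning with $s$ has exactly one initial segment in $B'$. This segment cannot be longer than $s$, because it is an initial segment of a member of $B$. Set $c(s):=c_{r(s)}(s\setminus r(s))$.

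For $r,r'\in B'$ with $g_r\leq g_{r'}$, fix a witness $\varphi_{r,r'}$. Choose recursively an infinite set $A''\subseteq A'$ such that any two consecutive elements $x<y$ of $A''$ satisfy
\begin{equation}\label{eq:sparse}
y^->x\qquad\text{and}\qquad y^-\geq\varphi_{r,r'}(x^+)
\end{equation}
for each of the finitely many such pairs $r,r'$ contained in $\{0,\dots,x\}$.

The product $\Gamma_n(P)\times\N^n$ is bqo. So there are $s\lhd t$ in $B_{\restriction A''}$ such that $p(s)\leq p(t)$ and $g_r\leq g_{r'}$, where $r:=r(s)$ and $r':=r(t)$. By \eqref{eq:positions}, $c(s)\ll c(t)$.

Fix $j<n$. Let $y:=c(t)_j$, and let $x$ be the predecessor of $y$ in $A''$. Then $c(s)_j\leq x$. The set $r$ lies below $c(s)$, and $r'$ is a subset of $A''$ lying below $c(t)$. So both are contained in $\{0,\dots,x\}$. By \eqref{eq:sparse}, $c(t)_j^-\in A'/r'$ and $c(t)_j^-\geq\varphi_{r,r'}(c(s)_j^+)$. As this holds for every $j$, we get
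\[
f(s)\leq g_r(c(s)^+)\leq g_{r'}(c(t)^-)\leq f(t).
\]

In both cases $f$ is good.
\end{proof}

\section{Forbidden finite posets}\label{sec:forb}

\subsection{The collapse}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii), and (ii) is equivalent to (iii) by Fact~\ref{fact:ps}. By Lemma~\ref{lem:universal}, $\Gamma_n(P)$ is empty, hence bqo. So (ii) implies (i) by Theorem~\ref{thm:grids}.
\end{proof}

\subsection{Classes in which wqo implies bqo}

\begin{lemma}\label{lem:age}
Every finite subposet of $S_\omega(P)$ embeds into $P$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_m$ be pairwise inequivalent members of $S_\omega(P)$, listed so that $\sigma_l\leq\sigma_j$ implies $l\leq j$. Choose successively a term $x_j$ of $\sigma_j$ such that:
\begin{itemize}
\item $x_l\leq x_j$ whenever $l<j$ and $\sigma_l\leq\sigma_j$;
\item $x_j$ is below no term of $\sigma_l$ whenever $\sigma_j\not\leq\sigma_l$.
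\end{itemize}
Each of these finitely many requirements is met by all sufficiently late terms of $\sigma_j$. Then $x_l\leq x_j$ if and only if $\sigma_l\leq\sigma_j$.
\end{proof}

It follows that, within one class, the hierarchy cannot pause at some level and resume later.

\begin{theorem}\label{thm:nogap}
Let $\mathcal C:=\Forb(\mathcal F)$ with $\mathcal F\neq\emptyset$, and let $n\geq1$. If every $\omega^n$-bqo member of $\mathcal C$ is $\omega^{n+1}$-bqo, then every $\omega^n$-bqo member of $\mathcal C$ is bqo.
\end{theorem}

\begin{proof}
We show by induction on $k\geq n$ that the $\omega^k$-bqo members of $\mathcal C$ are $\omega^{k+1}$-bqo. Suppose this is true for $k$, and let $P\in\mathcal C$ be $\omega^{k+1}$-bqo. Then $S_\omega(P)$ is $\omega^k$-bqo by Fact~\ref{fact:ps}, and belongs to $\mathcal C$ by Lemma~\ref{lem:age}. So it is $\omega^{k+1}$-bqo. By Fact~\ref{fact:ps} again, $P$ is $\omega^{k+2}$-bqo.

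Thus an $\omega^n$-bqo member of $\mathcal C$ is $\omega^k$-bqo for all $k$. It omits a finite poset, so it is bqo by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rado}]
If no member of $\mathcal F$ embeds into $R$, then $R$ is a wqo member of $\Forb(\mathcal F)$ which is not bqo. If some member embeds into $R$, then no poset in $\Forb(\mathcal F)$ contains $R$. By Laver's theorem (Fact~\ref{fact:laver}), the wqo members of $\Forb(\mathcal F)$ are $\omega^2$-bqo. Now apply Theorem~\ref{thm:nogap} with $n=1$.
\end{proof}

\subsection{Finite lists of obstructions}

The next lemma is a direct consequence of Ramsey's theorem, and we claim no novelty for it.

\begin{lemma}\label{lem:basis}
For every $n\geq 1$ there is a finite list of countable posets such that a poset is $\omega^n$-bqo if and only if it contains none of them.
\end{lemma}

\begin{proof}
Consider the quasi-orders on $[\N]^n$ which depend only on patterns, and for which the identity map is bad. There are finitely many of them, and none is $\omega^n$-bqo. If $P$ is not $\omega^n$-bqo, then by Fact~\ref{fact:finite} there is a bad map $[\N]^n\to P$, which we may take to be homogeneous. Its range is isomorphic to the poset associated with one of these quasi-orders.
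\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii), and Lemma~\ref{lem:basis} gives (ii)$\Rightarrow$(iii). For a quasi-order on $\N$, membership in $\mathcal C$ is a closed condition, and containing a given countable poset is an analytic one. Hence (iii)$\Rightarrow$(iv). Finally, (iv)$\Rightarrow$(i) because the set of all bqo quasi-orders on $\N$ is $\Pi^1_2$-complete \cite{marcone95}, and so is not coanalytic.
\end{proof}

\section{Rado's poset and its higher analogues}\label{sec:rado}

For $n\geq1$, let $R_n$ be the set $[\N]^{n+1}$, ordered by $x\leq y$ if both of the following hold:
\begin{enumerate}[(R1)]
\item $x_j\leq y_j$ for all $j\leq n$;
\item $x_0=y_0$, or $x_{i+1}<y_i$ for some $i<n$.
\end{enumerate}
This relation is transitive. Indeed, let $x\leq y\leq z$. Under (R1), either of the inequalities $x_{i+1}<y_i$ and $y_{i+1}<z_i$ implies $x_{i+1}<z_i$; and if there is no such inequality, then $x_0=y_0=z_0$.

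The poset $R_1$ is Rado's poset $R$. Higher analogues of $R$ which separate the levels of the hierarchy go back to \cite{pouzet72,marcone94}. What we need in addition is Lemma~\ref{lem:omit}.

\subsection{Some finite subposets of Rado's poset}

\begin{lemma}\label{lem:examples}
Let $F$ be obtained from a finite interval order by replacing each element by a finite chain. Then $F$ embeds into $R$.
\end{lemma}

\begin{proof}
Suppose that the chains have at most $M$ elements. Represent the interval order by intervals $[a_x,b_x]$ whose endpoints are pairwise distinct multiples of $M$, so that $x<y$ if and only if $b_x<a_y$. Send the $i$-th element of the chain replacing $x$ to $(a_x,b_x+i)$, where $0\leq i<M$. This preserves the order within each chain. For $x\neq y$, the inequality $(a_x,b_x+i)\leq(a_y,b_y+i')$ holds in $R$ if and only if $b_x+i<a_y$, that is, if and only if $x<y$.
\end{proof}

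\subsection{The bound is attained}

Theorem~\ref{thm:sharp} follows from the two lemmas below.

\begin{lemma}
$R_n$ is $\omega^n$-bqo but not $\omega^{n+1}$-bqo.
\end{lemma}

\begin{proof}
If $s\lhd t$ in $[\N]^{n+1}$, then $s_0<t_0$ and $s_{i+1}=t_i$ for all $i<n$. So the identity map is bad.

Suppose that $h:[\N]^n\to R_n$ is bad. Colour each $(n+1)$-element set $s\cup t$, where $s\lhd t$, according to whether $(h(s),h(t))$ satisfies (R1). By Ramsey's theorem, and since $\N^{n+1}$ is bqo, we may assume that it always does. Then (R2) always fails. That is, for $s\lhd t$,
\[
h(s)_0<h(t)_0\qquad\text{and}\qquad h(t)_i\leq h(s)_{i+1}\ \text{ for all } i<n .
\]
Fix $s$. For any $t$ lying entirely above $s$, there is a sequence $s=s^0\lhd s^1\lhd\dots\lhd s^n=t$. Hence
\[
h(t)_0\leq h(s^{n-1})_1\leq\dots\leq h(s)_n .
\]
So $h(t)_0$ is bounded for such $t$. But it increases strictly along an infinite $\lhd$-sequence, a contradiction.
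\end{proof}

\begin{lemma}\label{lem:omit}
If $m$ is large enough, then $R_n$ omits the product $\underline m^{\,n+1}$ of $n+1$ chains with $m$ elements.
\end{lemma}

\begin{proof}
Let $e:\underline m^{\,n+1}\to R_n$ be an embedding. We refer to the $n+1$ coordinates of the product as \emph{directions}, and to those of $R_n$ as \emph{indices}. If $p$ and $q$ differ in every direction, the \emph{type} of $(p,q)$ is the set $\{d: q_d<p_d\}$. By the product Ramsey theorem (Fact~\ref{fact:product}), for large $m$ there is a subproduct, which we identify with $\{0,1,2\}^{n+1}$, on which the pattern of $(e(p),e(q))$ depends only on the type of $(p,q)$. We work in this subproduct.

For pairs of type $\emptyset$ we have $e(p)\leq e(q)$, and for pairs of type $\{d\}$ we have $e(p)\not\leq e(q)$. Say that the index $j$ \emph{blocks} the direction $d$ if $e(p)_j>e(q)_j$ for the pairs of type $\{d\}$.

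\medskip\noindent{\bf Claim.} An index blocks at most one direction.

\smallskip
Suppose that $j$ blocks two directions $d\neq d'$. Let $p,q,r$ take the values $1,0,2$ in direction $d$, the values $0,2,1$ in direction $d'$, and the values $0,1,2$ in the other directions. Then $(p,q)$ has type $\{d\}$ and $(q,r)$ has type $\{d'\}$, so $e(p)_j>e(q)_j>e(r)_j$. But $(p,r)$ has type $\emptyset$, which contradicts (R1). This proves the claim.

\medskip
It now suffices to find $n$ indices which together block all $n+1$ directions. The pairs of type $\emptyset$ satisfy (R2), so there are two cases.

\medskip\noindent{\bf Case 1.} $e(p)_0=e(q)_0$ for the pairs of type $\emptyset$. Given $d$, take a pair $(p,q)$ of type $\{d\}$ in $\{0,1\}^{n+1}$. Comparing $p$ and $q$ with $(2,\dots,2)$, we get $e(p)_0=e(q)_0$. So $(e(p),e(q))$ satisfies (R2), and must violate (R1). Hence $d$ is blocked by an index other than $0$.

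\medskip\noindent{\bf Case 2.} For some $i<n$, we have $e(p)_{i+1}<e(q)_i$ for the pairs of type $\emptyset$. We show that every direction $d$ is blocked by an index other than $i+1$. We may assume that $i$ does not block $d$. Let $p,r,q$ take the values $1,2,0$ in direction $d$, and the values $0,1,2$ in the other directions. Then $(p,r)$ has type $\emptyset$, while $(r,q)$ and $(p,q)$ have type $\{d\}$. Therefore
\[
e(p)_{i+1}<e(r)_i\leq e(q)_i<e(q)_{i+1}.
\]
So $(e(p),e(q))$ satisfies (R2), and must violate (R1) at an index other than $i+1$. This index blocks $d$.
\end{proof}

\section{Notation, definitions and quoted facts}\label{sec:index}

\noindent\underline{Posets, dimension, $\I(P)$, $S_\omega(P)$.}
\smallskip

A quasi-ordered set is identified with its associated poset. A poset $P$ \emph{contains} $F$, or $F$ \emph{embeds} into $P$, if $F$ is isomorphic to a subset of $P$ with the induced order. Otherwise $P$ \emph{omits} $F$. The \emph{dimension} of a poset is the least number of linear orders whose intersection is its order. The chain with $m$ elements is $\underline m$. Products, in particular $\N^k$, are ordered coordinatewise. For $m\geq 2$, the poset $\underline m^{\,k}$ has dimension $k$.

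The set of initial segments of $P$, ordered by inclusion, is $\I(P)$. We put $\I^0(P):=P$ and $\I^{k+1}(P):=\I(\I^k(P))$. The set $S_\omega(P)$ of strictly increasing $\omega$-sequences of $P$ is quasi-ordered by \emph{domination}: $\sigma\leq\tau$ if each term of $\sigma$ is below some term of $\tau$.

\medskip\noindent\underline{Fronts, barriers, $A/r$, $B_r$, $s\lhd t$.}
\smallskip

Subsets of $\N$ are identified with their increasing enumerations. The set of $k$-element subsets of $A$ is $[A]^k$. Concatenation is written $r\cdot s$, and a one-element sequence is identified with its entry. For finite $r$, the set $A/r$ consists of the elements of $A$ larger than all elements of $r$.

A \emph{front} on an infinite set $A\subseteq\N$ is a set $B$ of finite subsets of $A$ such that every infinite subset of $A$ has exactly one initial segment in $B$. We allow $B=\{\emptyset\}$. For infinite $A'\subseteq A$, the set $B_{\restriction A'}:=\{s\in B:s\subseteq A'\}$ is a front on $A'$. If $r$ is an initial segment of a member of $B$, then $B_r:=\{s\subseteq A/r: r\cdot s\in B\}$ is a front on $A/r$. The initial segments of the members of $B$ form a tree with no infinite branch, and the rank of this tree is the \emph{rank} of $B$. Restriction does not increase the rank. If $B\neq\{\emptyset\}$ and $a\in A$, then $B_a$ has smaller rank than $B$.

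A \emph{barrier} is a front other than $\{\emptyset\}$ in which no member is a proper subset of another. It is well ordered lexicographically, and its \emph{type} is the resulting ordinal. The type of $[A]^k$ is $\omega^k$. We write $s\lhd t$ if some infinite set $X$ begins with $s$ while $X\setminus\{\min X\}$ begins with $t$.

\medskip\noindent\underline{Good, bad, $\alpha$-bqo, bqo.}
\smallskip

A map $f$ from a barrier into $P$ is \emph{good} if $f(s)\leq f(t)$ for some $s\lhd t$, and \emph{bad} otherwise. The poset $P$ is \emph{$\alpha$-bqo} if all maps into $P$ from barriers of type at most $\alpha$ are good. It is \emph{bqo} if this holds for every countable $\alpha$. It is wqo if and only if it is $\omega$-bqo.

\begin{fact}[Nash-Williams; see \cite{nw,milner}]\label{fact:nw}
If a barrier $B$ is split into finitely many parts, then one part contains $B_{\restriction A'}$ for some infinite subset $A'$ of $\bigcup B$. Well-ordered chains are bqo, and so are finite products of bqos. If $P$ is bqo, then $\I(P)$ is bqo.
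\end{fact}

\begin{fact}\label{fact:finite}
$P$ is $\omega^n$-bqo if and only if every map $[\N]^n\to P$ is good.
\end{fact}

\begin{proof}
Suppose there is a bad map on a barrier of type at most $\omega^n$. By Fact~\ref{fact:nw}, we may assume that the members of this barrier either all have the same size $k\leq n$, or all have size larger than $n$. In the second case, truncation maps the barrier onto some $[A]^{n+1}$ and preserves the lexicographic order, so the type would be at least $\omega^{n+1}$. Hence the barrier is some $[A]^k$ with $k\leq n$. Ignoring the last $n-k$ entries, we obtain a bad map on $[A]^n$. The other direction is clear.
\end{proof}

\begin{fact}[{\cite[Section 2]{ps}} and \cite{higman}]\label{fact:ps}
For $k\geq1$, the following are equivalent: $P$ is $\omega^{k+1}$-bqo; $P$ is wqo and $S_\omega(P)$ is $\omega^k$-bqo; $\I(P)$ is $\omega^k$-bqo. Moreover, $P$ is wqo if and only if $\I(P)$ is well-founded. Consequently $P$ is $\omega^n$-bqo if and only if $\I^n(P)$ is well-founded.
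\end{fact}

\begin{fact}[Laver \cite{laver}]\label{fact:laver}
A wqo poset which is not $\omega^2$-bqo contains Rado's poset.
\end{fact}

\begin{fact}[Product Ramsey theorem; see \cite{grs}]\label{fact:product}
Given integers $d$ and $c$, the following holds for all large $m$. If the products of $d$ two-element subsets of $\underline m$ are coloured with $c$ colours, then there are three-element sets $K_1,\dots,K_d\subseteq\underline m$ such that all those products which are contained in $K_1\times\dots\times K_d$ have the same colour.
\end{fact}

\end{document}
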